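\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{setting}[theo]{Setting}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
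\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[A short proof of the structure theorem]
{A short proof of the structure theorem for projective klt pairs
with nef anti-canonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsumura and Wang proved that a projective klt pair with nef anti-log
canonical divisor has a finite quasi-\'etale cover whose MRC fibration is
locally constant over a klt variety with numerically trivial canonical divisor.
We give a short proof of their theorem. After an alteration of the base, the MRC
fibers fit into a flat family with reduced fibers, which we show to be locally
constant by restricting it to curves. The required cover then corresponds to a
torsion-free subgroup of the monodromy group. The argument does without the
Minimal Model Program, foliations, singular Hermitian metrics, and maximally
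quasi-\'etale covers, and it applies to every almost holomorphic fibration with
non-uniruled base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

\subsection{Structure of pairs with nef anti-log canonical divisor}

All varieties in this paper are complex. The maximal rationally connected (MRC)
fibration separates a projective variety, birationally, into a rationally
connected part and a non-uniruled part. When the anti-canonical divisor is nef,
this separation is biregular and very rigid. This was established in increasing
generality by the following works.

\begin{itemize}
\item (Projective manifolds, \cite{Cao19,CH19}). The MRC fibration of a
projective manifold with nef anti-canonical divisor can be chosen to be a flat
fiber bundle over a manifold with vanishing first Chern class.
\item (Pairs on manifolds, \cite{CCM21}). The same holds for klt pairs with nef
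anti-log canonical divisor whose underlying variety is smooth.
\item (Singular varieties, \cite{Wang22}). For klt varieties, a structure
theorem holds under an assumption on the fundamental group of the regular locus.
\end{itemize}

The general case is due to Matsumura and Wang, and our purpose is to give a
simpler proof of it. Locally constant fibrations are recalled in
Definition~\ref{def-constant}.

\begin{theo}[{\cite[Theorem 1.1]{MW}}]\label{thm-main}
Suppose that $(X,\Delta)$ is a projective klt pair and that $-(K_X+\Delta)$ is
nef. Then one can find a finite quasi-\'etale cover $\nu\colon X'\to X$ and a
morphism $\psi'\colon X'\to Y'$ such that
\begin{enumerate}
\item[$(1)$] $\psi'$ is an MRC fibration of $X'$;
\item[$(2)$] $Y'$ is projective and klt, and $K_{Y'}\equiv 0$;
\item[$(3)$] $\psi'$ is locally constant with respect to $(X',\nu^*\Delta)$.
\end{enumerate}
\end{theo}

Our argument never uses the rational connectedness of the fibers, so it gives
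the following more general statement.

\begin{theo}\label{thm-general}
Let $(X,\Delta)$ be as in Theorem~\ref{thm-main}, and let
$\psi\colon X\dashrightarrow Y$ be an almost holomorphic fibration onto a
projective manifold with pseudo-effective canonical divisor. Then there are a
finite quasi-\'etale cover $\nu\colon X'\to X$ and a fibration
$\psi'\colon X'\to Y'$ satisfying $(2)$ and $(3)$. Moreover, $\nu$ maps a general
fiber of $\psi'$ isomorphically onto a general fiber of $\psi$, and the induced
map $Y'\dashrightarrow Y$ is dominant and generically finite.
\end{theo}

\subsection{Previous proofs and the present strategy}

The proof in \cite{MW} has four stages.

\begin{itemize}
\item[(A)] One passes to a maximally quasi-\'etale cover \cite{GKP16}, and then
to a $\QQ$-factorial terminal model \cite{BCHM10}.
\item[(B)] One splits the tangent sheaf. This uses birational semi-stability
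\cite{Zhang05}, singular Hermitian metrics on direct images \cite{Wang22}, and a
flatness criterion on singular varieties \cite{HP19}.
\item[(C)] Druel's theory of weakly regular foliations \cite{Druel21} turns the
splitting into a morphism, and a second study of direct images shows that this
morphism is locally constant.
\item[(D)] The fibration is descended from the terminal model.
\end{itemize}

The only other proof known to us is contained in the extension of the theorem to
K\"ahler generalized pairs \cite{MWWZ}. It has a new method for (D) and keeps
analogues of (A), (B), and (C). The works \cite[Appendix]{PZ} and \cite{YZhang}
give algebraic treatments of fibrations that are already known to be morphisms.

We replace all four stages with the following steps.

\begin{itemize}
\item[(1)] (Fibrations over curves). A family over a curve with nef relative
anti-log canonical divisor is locally constant as soon as its \emph{general}
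fiber is klt. The only positivity theorem needed is Nadel vanishing.
\item[(2)] (Alteration of the base). We complete the family of fibers of $\psi$
to a flat family with reduced fibers over a projective manifold, allowing the
limit fibers to map finitely to $X$. A local computation with differential forms
shows that (1) applies to this family, which is therefore locally constant.
\item[(3)] (Monodromy). It follows that $X\simeq(\wh Y\times F)/\Lambda$, where
$\Lambda$ is a finitely generated linear group acting faithfully on each factor.
Such an action is free in codimension one. Any torsion-free subgroup of finite
index in $\Lambda$ gives the cover $X'$.
\end{itemize}

Besides textbook material and the basic theory of MRC fibrations, we quote four
general results, all stated in Section~\ref{sec-pre}: the reduced fiber theorem,
the filtration of numerically flat bundles on manifolds, Cartan's form of the
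Stein factorization, and Selberg's lemma. No result on varieties with nef
anti-canonical divisor is assumed.

Several ideas come from earlier work. Deducing local constancy from numerically
flat direct images is the method of \cite{CH17,Cao19,CH19}. Step (1) is a variant
of known results; compare \cite[Theorem 4.1]{MW}. Its proof, and the idea of
restricting to curves, are closest to \cite[Appendix]{PZ} and
\cite[\S 6]{CP21}. Finite maps from reduced limits are the subject of
\cite{AK10}, and the computation in Step (2) is modeled on the construction of
log leaves in \cite{AD13,Druel17}. The use of the results of Cartan and Selberg
in Step (3) is familiar from the theory of Shafarevich morphisms. What we believe
to be new is the passage through Steps (2) and (3), which produces the cover and
the morphism at the same time.

\subsection*{Organization of the paper}
Section~\ref{sec-pre} collects definitions and quoted results.
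Sections~\ref{sec-curve}, \ref{sec-alt}, and~\ref{sec-descent} carry out Steps
(1), (2), and (3), respectively.

\section{Preliminary results}\label{sec-pre}

\subsection{Notation and conventions}\label{subsec-notation}

A \emph{pair} $(Z,\Theta)$ consists of a normal variety and an effective
$\QQ$-divisor such that $K_Z+\Theta$ is $\QQ$-Cartier. A \emph{fibration} is a
projective surjective morphism with connected fibers. A dominant rational map is
an \emph{almost holomorphic fibration} if it restricts to a fibration between
non-empty Zariski open sets. \emph{Quasi-\'etale} means \'etale in codimension
one. Line bundles are written additively, and $\wt T$ is the universal cover of
$T$. A \emph{curve} $C\to T$ is a non-constant morphism from a smooth connected
projective curve. A vector bundle is \emph{numerically flat} if both it and its
dual are nef.

We use the following standard facts; see \cite[\S 6.4, Theorem 9.4.17]{Laz04}
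for the first two.

\begin{itemize}
\item[(F1)] On a smooth projective curve $C$, symmetric powers of semistable
bundles are semistable. If $g\colon Z\to C$ is a fibration with fiber class $f$
and $A$ is a $g$-generated line bundle, then $A-\mu_{\min}(g_*A)f$ is nef. A
bundle on a projective manifold is numerically flat if and only if its pullback
to every curve is semistable of degree zero.
\item[(F2)] (Nadel vanishing). If $(Z,\Theta)$ is a projective pair and $P$ is a
line bundle with $P-(K_Z+\Theta)$ ample, then
$H^1(Z,P\otimes\mathcal J(Z,\Theta))=0$. The multiplier ideal
$\mathcal J(Z,\Theta)$ is trivial on the klt locus.
\item[(F3)] A $\QQ$-Cartier divisor $G$ on a normal projective variety of
dimension $k$ is numerically trivial if $G\cdot H_1\cdots H_{k-1}=0$ for all very
ample $H_i$. This follows from multilinearity and the Hodge index theorem.
\end{itemize}

\subsection{MRC fibrations}

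An almost holomorphic fibration with rationally connected general fiber and
non-uniruled base is an MRC fibration. Such a map exists for klt pairs.

\begin{theo}[{\cite{Cam92,KMM92}, \cite[Corollary 1.5]{HM07},
\cite{GHS03,BDPP13}}]\label{thm-mrc}
If $(X,\Delta)$ is a projective klt pair, there is an almost holomorphic
fibration $X\dashrightarrow Y$ with rationally connected general fiber such that
$Y$ is a projective manifold and $K_Y$ is pseudo-effective.
\end{theo}

\subsection{Families with reduced fibers}\label{subsec-reduced}

An \emph{alteration} is a proper, surjective, generically finite morphism of
varieties. We need the reduced fiber theorem of Bosch, L\"utkebohmert, and
Raynaud in the following form.

\begin{theo}[{\cite[Theorem $2.1'$]{BLR95}, \cite[Theorem 3.5.5]{Tem10}}]
\label{thm-reduced}
Let $V\to Y$ be a dominant morphism of complex varieties. There are an alteration
$T_1\to Y$ and a finite morphism $U_1\to V\times_YT_1$, which is an isomorphism
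over the generic point of $T_1$, such that $U_1\to T_1$ is flat with
geometrically reduced fibers.
\end{theo}

By a \emph{reduced family} we mean a flat projective morphism $g\colon Z\to W$
onto a smooth variety whose fibers are reduced and whose general fiber is normal
and connected. We write $Z^{\sm}$ for the locus where $g$ is smooth.

\begin{lemm}\label{lem-normal}
The total space $Z$ of a reduced family is a normal variety, and
$Z\setminus Z^{\sm}$ has codimension at least two.
\end{lemm}

\begin{proof}
By flatness, $Z$ is integral. The morphism $g$ is smooth at the generic points of
all fibers, and in codimension one on the generic fiber. This gives the bound on
the codimension. A point outside $Z^{\sm}$ either lies on the normal generic
fiber, or is a non-generic point of a reduced fiber over a non-generic point of
$W$. Since depth is additive for flat morphisms, its local ring has depth at
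least two in both cases. Serre's criterion applies.
\end{proof}

In particular, all fibers of $g$ are connected. Let $(Z,\Theta)$ be a pair, and
let $W'\to W$ be a morphism from a smooth variety, possibly a point. Suppose that
the general fiber of $Z':=Z\times_WW'\to W'$ is normal and is not contained in
$\Supp\Theta$. Then $Z'\to W'$ is a reduced family. We define $\Theta_{W'}$ by
pulling back $\Theta$ from the manifold $Z^{\sm}$ and taking the closure. We have
\begin{equation}\label{eq-bc}
K_{Z'/W'}+\Theta_{W'}\sim_\QQ (K_{Z/W}+\Theta)|_{Z'},
\end{equation}
because this holds on $(Z')^{\sm}$.

\subsection{Locally constant fibrations and flat connections}
\label{subsec-constant}

\begin{defi}[\cite{MW}]\label{def-constant}
A fibration $X\to Y$ of normal varieties is \emph{locally constant with respect
to} $(X,\Delta)$ if there are a variety $F$, a $\QQ$-divisor $\Delta_F$ on $F$,
and a homomorphism $\pi_1(Y)\to\Aut(F,\Delta_F)$ such that $(X,\Delta)$ is
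isomorphic over $Y$ to the quotient of $(\wt Y\times F,\wt Y\times\Delta_F)$ by
the diagonal action of $\pi_1(Y)$.
\end{defi}

Such a fibration is a locally trivial bundle of pairs, and all components of
$\Delta$ are horizontal. Our source of such fibrations is the next theorem.

\begin{theo}[{\cite[Theorem 1.18]{DPS94}}]\label{thm-dps}
A numerically flat bundle on a projective manifold has a filtration by
subbundles whose graded pieces are unitary flat.
\end{theo}

The following consequence is due to Simpson \cite[\S 3]{Sim92}; see also
\cite{Deng21}. We include a proof because we need its functoriality.

\begin{lemm}\label{lem-connection}
Numerically flat bundles on projective manifolds carry canonical flat holomorphic
connections. These are compatible with tensor products and pullbacks, and every
homomorphism between numerically flat bundles is parallel.
\end{lemm}

\begin{proof}
Call a flat holomorphic connection $\nabla$ on $E$ \emph{adapted} if there is a
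$C^\infty$ isomorphism of $E$ with a direct sum of unitary flat bundles under
which $\nabla=\partial+\dbar+\eta$. Here $\partial+\dbar$ is the unitary
connection, and $\eta=(\eta_{ij})$ is a strictly upper triangular block matrix of
$(0,1)$-forms. Flatness means that $\partial\eta=0$ and
$\dbar\eta+\eta\wedge\eta=0$. Duals, tensor products, and pullbacks of adapted
connections are adapted.

A holomorphic section $s=(s_i)$ satisfies $\dbar s_i=-\sum_{j>i}\eta_{ij}s_j$. If
$\partial s_j=0$ for all $j>i$, then $\partial\dbar s_i=0$, and the K\"ahler
identities give $\partial s_i=0$. By descending induction, $\nabla s=0$. Applied
to $E^*\otimes E'$, this shows that homomorphisms are parallel for adapted
connections. In particular, an adapted connection is unique.

For existence, split the filtration of Theorem~\ref{thm-dps} smoothly. Then
$\dbar_E=\dbar+\eta$, where $\eta$ is strictly upper triangular and
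$\dbar\eta+\eta\wedge\eta=0$. Suppose that $\partial\eta_{ij}=0$ whenever
$j-i<p$. For $j-i=p$, the form $\partial\eta_{ij}$ is then $\dbar$-closed. By the
$\partial\dbar$-lemma for unitary flat bundles, it equals
$-\partial\dbar u_{ij}$ for some $u_{ij}$. The gauge transformation $1+(u_{ij})$
replaces $\eta_{ij}$ with $\eta_{ij}+\dbar u_{ij}$ for $j-i=p$, and it does not
change the entries with $j-i<p$. After finitely many steps we reach
$\partial\eta=0$.
\end{proof}

Let $h\colon U\to T$ be a reduced family over a projective manifold. We call an
$h$-ample line bundle $L$ a \emph{flat polarization} if $E_m:=h_*(mL)$ is a
numerically flat bundle (possibly zero) for every $m\geq1$. Such an $L$ is nef,
since $mL$ is a quotient of $h^*E_m$ for $m\gg0$.

By Lemma~\ref{lem-connection}, the multiplication maps
$E_m\otimes E_{m'}\to E_{m+m'}$ are parallel. Hence the spaces $R_m$ of parallel
sections of $E_m$ over $\wt T$ form a graded algebra $R$, and the pullback of
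$\bigoplus_mE_m$ to $\wt T$ is $R\otimes_\CC\OO_{\wt T}$. Taking $\Proj$, we
obtain the \emph{trivialization defined by} $L$:
\begin{equation}\label{eq-triv}
U\times_T\wt T\simeq\wt T\times F,\qquad F:=\Proj R.
\end{equation}
If the sheaves $E_m$ commute with base change, then \eqref{eq-triv} is compatible
with pullback to any curve $C\to T$, again by Lemma~\ref{lem-connection}.

\subsection{Stein factorizations and linear groups}

The next two classical results are used only in Section~\ref{sec-descent}.

\begin{theo}[{\cite[Theorem 3]{Car60}}]\label{thm-cartan}
Let $c\colon M\to N$ be a holomorphic map from a normal complex space. Assume
that all connected components of its fibers are compact. Then $c$ factors through
a proper surjective holomorphic map $\beta\colon M\to M'$ onto a normal complex
space such that the fibers of $\beta$ are exactly these components and
$\beta_*\OO_M=\OO_{M'}$.
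\end{theo}

\begin{theo}[{\cite[Lemma 8]{Sel60}}]\label{thm-selberg}
Every finitely generated subgroup of $\mathrm{GL}_n(\CC)$ has a torsion-free
subgroup of finite index.
\end{theo}

\section{Fibrations over curves}\label{sec-curve}

\subsection{Setting and main statement}

\begin{setting}\label{set-curve}
Let $g\colon Z\to C$ be a reduced family of relative dimension $d\geq1$ over a
smooth projective curve, and let $f$ be the class of a fiber. Let $(Z,\Theta)$ be
a pair whose general fiber $(Z_t,\Theta_t)$ is klt. By restricting a log
resolution to a general fiber, one sees that this is the same as asking that
$(Z,\Theta)$ be klt over a non-empty open subset of $C$.
\end{setting}

The goal of this section is the following theorem. It will be important that the
singularities of the pair along the special fibers are not restricted.

\begin{theo}\label{thm-curve}
In Setting~\ref{set-curve}, assume that $-(K_{Z/C}+\Theta)$ is nef.
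\begin{enumerate}
\item[$(1)$] For every $g$-ample line bundle $A$, there is $\lambda\in\QQ$ such
that each non-zero $g_*(mA)$ with $m\geq1$ is semistable of slope $m\lambda$.
\item[$(2)$] If $L$ is a flat polarization, then $L^{d+1}=0$. Moreover, in the
trivialization defined by $L$, the pullback of $\Theta$ has the form
$\wt C\times\Theta_F$.
\item[$(3)$] $\Theta$ has no vertical component, and all fibers $(Z_t,\Theta_t)$
are isomorphic. In particular, they are all normal and klt.
\end{enumerate}
\end{theo}

\subsection{Slopes of direct image sheaves}

The first lemma is a version of \cite[Proposition 6.3]{CP21}. As there, it is
proved by Viehweg's fiber product trick.

\begin{lemm}\label{lem-min}
In Setting~\ref{set-curve}, let $P$ be a line bundle and $a$ a real number such
that $P-(K_{Z/C}+\Theta)-af$ is nef and $g$-ample. Then every non-zero quotient
bundle $Q$ of $g_*P$ satisfies $\mu(Q)\geq a$.
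\end{lemm}

\begin{proof}
Let $g_s\colon Z^s\to C$ be the $s$-fold fiber product, which is a reduced
family. Put $\Theta^s:=\sum\pr_i^*\Theta$ and $P^s:=\sum\pr_i^*P$. We have
\[
K_{Z^s/C}+\Theta^s=\textstyle\sum\pr_i^*(K_{Z/C}+\Theta)
\]
on $(Z^s)^{\sm}$, and hence everywhere. Products of klt pairs are klt, so
$\mathcal J:=\mathcal J(Z^s,\Theta^s)$ is trivial over a non-empty open subset
of $C$.

Choose a line bundle $M$ on $C$ with $-sa<\deg M\leq-sa+1$. A nef and relatively
ample class becomes ample when a positive multiple of a fiber is added. Thus
$P^s+g_s^*(K_C+M)-(K_{Z^s}+\Theta^s)$ is ample. By (F2) and the Leray spectral
sequence,
\[
H^1\big(C,\,g_{s*}(P^s\otimes\mathcal J)\otimes\OO_C(K_C+M)\big)=0.
\]
The sheaf $g_{s*}(P^s\otimes\mathcal J)$ has full rank in
$g_{s*}P^s=(g_*P)^{\otimes s}$, so it maps to $Q^{\otimes s}$ with torsion
cokernel. Therefore $H^1(C,Q^{\otimes s}\otimes\OO_C(K_C+M))=0$. The
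Riemann--Roch theorem gives $s\mu(Q)+\deg M\geq\chi(\OO_C)$. Divide by $s$ and
let $s\to\infty$.
\end{proof}

\begin{lemm}\label{lem-max}
Let $g\colon S\to C$ be a surjective morphism from a projective variety, with
fiber class $f$, and let $P$ be a line bundle on $S$. If $a<\mu_{\max}(g_*P)$ is
rational, then $P-af$ is numerically equivalent to an effective $\QQ$-Cartier
divisor.
\end{lemm}

\begin{proof}
Let $W\subset g_*P$ be the maximal destabilizing subbundle, and fix $t\in C$. For
large and divisible $p$, the bundle $\Sym^pW\otimes\OO_C(-pa\,t)$ is semistable
of large slope, hence globally generated. The multiplication map
$\Sym^pW\to g_*(pP)$ is non-zero because $S$ is integral. So $pP-pa\,g^*t$ has a
non-zero section.
\end{proof}

\subsection{Local constancy over a curve}

\begin{proof}[Proof of Theorem~\ref{thm-curve}]
(1) Put $N:=-(K_{Z/C}+\Theta)$, and let $\lambda$ be the largest real number such
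that $A-\lambda f$ is nef. Lemma~\ref{lem-min} gives
$\mu_{\min}(g_*(mA))\geq m\lambda$ for all $m\geq1$.

Suppose that $\mu_{\max}(g_*(mA))>m\lambda$ for some $m$. By
Lemma~\ref{lem-max}, there is an effective $\QQ$-Cartier divisor
$B\equiv A-(\lambda+\delta)f$ with $\delta>0$. For a small rational
$\e\in(0,1)$, the general fiber of $(Z,\Theta+\e B)$ is still klt. Take
$\ell\geq1$ such that $\ell A$ is $g$-generated. The class
\[
\ell A-(K_{Z/C}+\Theta+\e B)-(\ell\lambda+\e\delta)f
\equiv N+(\ell-\e)(A-\lambda f)
\]
is nef and $g$-ample. By Lemma~\ref{lem-min} and (F1), the class
$\ell A-(\ell\lambda+\e\delta)f$ is nef, which contradicts the choice of
$\lambda$. Hence $g_*(mA)$ is semistable of slope $m\lambda$, and in particular
$\lambda$ is rational.

\smallskip
(2) Since $g_*(mL)$ has degree zero, we have
$\chi(Z,mL)=\chi(\OO_C)\,\chi(F,mL|_F)$ for $m\gg0$. We compare this with the
asymptotic Riemann--Roch formula on the normal variety $Z$:
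\[
\chi(Z,mL)=\frac{L^{d+1}}{(d+1)!}\,m^{d+1}
-\frac{K_Z\cdot L^d}{2\,d!}\,m^d+O(m^{d-1}).
\]
The result is $L^{d+1}=0$ and $K_{Z/C}\cdot L^d=0$. As $L$ and $N$ are nef, we get
$\Theta\cdot L^d=-N\cdot L^d\leq0$. Therefore $S\cdot L^d=0$ for every component
$S$ of $\Theta$. In particular $S$ is horizontal, because $L$ is ample on the
fibers.

For $m\gg0$, the bundle $Q_m:=g_*(mL|_S)$ is a quotient of $g_*(mL)$, so
$\mu_{\min}(Q_m)\geq0$. If $\mu_{\max}(Q_m)>0$, then Lemma~\ref{lem-max} shows
that $(L-af)|_S$ is numerically equivalent to an effective divisor for some
$a>0$. This is impossible, since
\[
(L-af)\cdot L^{d-1}\cdot S=-a\,f\cdot L^{d-1}\cdot S<0.
\]
Thus $Q_m$ is numerically flat, and $g_*(mL)\to Q_m$ is parallel by
Lemma~\ref{lem-connection}. Over $\wt C$, its kernel is therefore
$J_m\otimes\OO_{\wt C}$ for a subspace $J_m\subset R_m$. These kernels, for
$m\gg0$, define $S$. So the pullback of $S$ is the product of $\wt C$ with a
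subscheme of $F$.

\smallskip
(3) By (1), a suitable multiple of $A-\lambda Z_t$ is a flat polarization. Now
apply (2).
\end{proof}

\section{Local constancy over an alteration of the base}\label{sec-alt}

\subsection{Setting and main statement}

\begin{setting}\label{set-main}
Let $(X,\Delta)$ and $\psi\colon X\dashrightarrow Y$ be as in
Theorem~\ref{thm-general}. Assume that $k:=\dim Y$ and $d:=\dim X-k$ are
positive. Choose open sets over which $\psi\colon X_0\to Y_0$ is a flat fibration
whose fibers $X_y$ are normal and not contained in $\Supp\Delta$, with
$(X_y,\Delta_y)$ klt.

Apply Theorem~\ref{thm-reduced} to the closure $V\subset X\times Y$ of the graph
of $\psi$, and let $U_1\to T_1$ be the resulting family. Let $\Gamma$ be the
Galois group of a Galois closure of $\CC(T_1)/\CC(Y)$. By equivariant resolution,
this Galois closure has a smooth projective model $T$ that maps to $T_1$ and on
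which $\Gamma$ acts regularly. Put $U:=U_1\times_{T_1}T$, and denote the natural
morphisms by
\[
\tau\colon T\to Y,\qquad h\colon U\to T,\qquad \sigma\colon U\to X.
\]
Then $h$ is a reduced family, and $(\sigma,h)\colon U\to X\times T$ is finite. By
Lemma~\ref{lem-normal}, $U$ is the normalization of the main component of
$V\times_YT$. Hence $\Gamma$ acts on $U$, the map $h$ is equivariant, and $\sigma$
induces a birational morphism $U/\Gamma\to X$.

After shrinking $Y_0$, the open set $T_0:=\tau^{-1}(Y_0)$ is \'etale over $Y_0$,
and $h^{-1}(T_0)=X_0\times_{Y_0}T_0$. Let $\Delta_U$ be the closure of the
pullback of $\Delta$ to $h^{-1}(T_0)$. It is horizontal and $\Gamma$-invariant.
For a curve $C\to T$, we write $U_C:=U\times_TC$.
\end{setting}

\begin{theo}\label{thm-alt}
In Setting~\ref{set-main}, there are a very ample line bundle $A$ on $X$, a line
bundle $D$ on $T$, and a $\Gamma$-linearized flat polarization $L$ of $h$ with
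the following properties.
\begin{enumerate}
\item[$(1)$] $\sigma^*A=L+h^*D$, and the sheaves $h_*(mL)$ commute with base
change.
\item[$(2)$] $L^{d+1}\cdot U_C=0$ for every curve $C\to T$.
\item[$(3)$] In the trivialization $U\times_T\wt T\simeq\wt T\times F$ defined by
$L$, the pullback of $\Delta_U$ has the form $\wt T\times\Delta_F$.
\end{enumerate}
\end{theo}

\subsection{The relative canonical divisor}

The next proposition transfers the nefness assumption from $X$ to $U$. It rests
on the fact that a finite map from a reduced fiber is generically an immersion,
even when its image lies in the singular locus of $X$.

\begin{prop}\label{prop-adj}
There are a pseudo-effective $\QQ$-divisor $G$ on $T$ and an effective
$\QQ$-divisor $B$ on $U$, equal to $\Delta_U$ over $T_0$, such that
\[
K_{U/T}+B+h^*G\sim_\QQ\sigma^*(K_X+\Delta).
\]
\end{prop}

\begin{proof}
Let $K_X$ and $K_Y$ be the divisors of rational top forms $\omega_X$ and
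$\omega_Y$. There is a unique rational relative $d$-form $\omega$ with
$\omega\wedge\psi^*\omega_Y=\omega_X$. We view it as a rational section of
$\Omega^d_{U/T}$ and take $K_{U/T}$ to be its divisor. Put
\[
\Xi:=\sigma^*(K_X+\Delta)-K_{U/T}.
\]
Over $T_0$, we have $\Xi=\Delta_U+h^*\tau^*K_Y$. For each prime divisor
$P\subset T$, the divisor $h^*P$ is reduced, and every vertical prime divisor of
$U$ occurs in exactly one $h^*P$. Define the coefficient of $G$ along $P$ to be
the least coefficient of $\Xi$ along a component of $h^*P$. Then $B:=\Xi-h^*G$ is
effective and equals $\Delta_U$ over $T_0$. It remains to prove that $G$ is
pseudo-effective.

Fix an effective ample divisor $H$ on $Y$. As $\psi$ is a morphism in codimension
one, $\psi^*H$ is a well-defined Weil divisor. Fix a Cartier divisor
$H_X\geq\psi^*H$ on $X$, and a divisor $H_T$ on $T$ such that $h^*H_T$ is at least
the vertical part of $\sigma^*H_X$. Let $\e>0$ be rational. Since $K_Y+\e H$ is
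big, there are $u\in\CC(Y)^*$ and a positive integer $q$, with $q\e$ an integer,
such that $u\,\omega_Y^{\otimes q}$ has poles bounded by $q\e H$. We regard $u$
also as a function on $X$, $T$, and $U$. It suffices to show that
\begin{equation}\label{eq-psef}
G+\tfrac1q\divi_T(u)+\e H_T\geq0,
\end{equation}
because $H_T$ does not depend on $\e$.

Let $U^\circ\subset U^{\sm}$ be the open set where
$\sigma^*\Omega^1_X\to\Omega^1_{U/T}$ is surjective. The fibers of $h$ are reduced
and $\sigma$ is finite on them, so $U^\circ$ is dense in every fiber by generic
smoothness. Let $P\subset T$ be a prime divisor and $Q$ a component of $h^*P$.
Since $Q$ contains a component of a fiber, we can pick $p\in Q\cap U^\circ$. Then
there are functions $x_1,\dots,x_d\in\OO_{X,\sigma(p)}$ such that
$\xi:=dx_1\wedge\dots\wedge dx_d$ generates $\Omega^d_{U/T}$ at $p$. Write
$\xi\wedge\psi^*\omega_Y=w\,\omega_X$ with $w\in\CC(X)^*$. As relative forms we
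have $\xi=w\,\omega$, and so
\[
K_{U/T}=-\divi_U(w)\quad\text{near }p.
\]
On the other hand, $\xi$ is regular near $\sigma(p)$. Hence the pluricanonical
form
$uw^q\omega_X^{\otimes q}=u\,(\xi\wedge\psi^*\omega_Y)^{\otimes q}$
has poles bounded by $q\e\,\psi^*H$ there. Since $\Delta\geq0$, we obtain
\[
\divi_X(w)+(K_X+\Delta)+\tfrac1q\divi_X(u)+\e H_X\geq0
\quad\text{near }\sigma(p).
\]
This divisor is $\QQ$-Cartier, so its pullback by $\sigma$ is effective near $p$.
That pullback is $\Xi+\frac1q\divi_U(u)+\e\,\sigma^*H_X$. Therefore
$\Xi+h^*\big(\frac1q\divi_T(u)+\e H_T\big)$ has non-negative coefficient along
$Q$. As $P$ and $Q$ were arbitrary, \eqref{eq-psef} follows.
\end{proof}

\subsection{Flat connections on direct image sheaves}

\begin{proof}[Proof of Theorem~\ref{thm-alt}]
Let $B$ and $G$ be as in Proposition~\ref{prop-adj}. We apply
Theorem~\ref{thm-curve} first to complete intersection curves, and then to all
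curves.

\setcounter{step}{0}
\begin{step}[\textbf{All fibers are klt}]
Fix $t\in T$ and very ample divisors $H_1,\dots,H_{k-1}$ on $T$. General members
of the systems $|H_i|$ passing through $t$ cut out a smooth connected curve $C$
that meets $T_0$. (If $k=1$, then $C=T$.) We have $G\cdot C\geq0$ because $G$ is
pseudo-effective. Thus
\[
\Theta:=B_C+(G\cdot C)\,U_t
\]
is an effective divisor on the reduced family $U_C$. By \eqref{eq-bc}, the divisor
$K_{U_C/C}+\Theta$ is $\QQ$-Cartier and numerically equivalent to the pullback of
$K_X+\Delta$. Hence Theorem~\ref{thm-curve}\,(3) applies. It shows that
$G\cdot C=0$, that $U_t$ is normal and not contained in $\Supp B$, and that
$(U_t,B_t)$ is klt.

Since $t$ and the $H_i$ were arbitrary, $G\equiv0$ by (F3), and $B$ has no
vertical component. Thus $B=\Delta_U$, the divisor $-(K_{U/T}+\Delta_U)$ is nef,
and every fiber of $(U,\Delta_U)$ is klt. By \eqref{eq-bc},
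Theorem~\ref{thm-curve} now applies to the pullback of $(U,\Delta_U)$ to
\emph{every} curve $C\to T$.
\end{step}

\begin{step}[\textbf{The flat polarization}]
Let $A_0$ be a very ample line bundle on $X$. Then $\sigma^*A_0$ is $h$-ample.
After replacing $A_0$ with a multiple, the sheaves $V_m:=h_*(m\sigma^*A_0)$ are
locally free and commute with base change for all $m\geq1$. Let $r$ be the rank
of $V_1$, and put
\[
A:=rA_0,\qquad D:=\det V_1,\qquad L:=\sigma^*A-h^*D.
\]
Since $\sigma$ is $\Gamma$-invariant, $L$ is $\Gamma$-linearized. By
Theorem~\ref{thm-curve}\,(1), the bundle $h_*(mL)=V_{rm}\otimes\OO_T(-mD)$ is
semistable of degree zero on every curve $C\to T$. So $L$ is a flat polarization
by (F1). This proves (1), and (2) follows from Theorem~\ref{thm-curve}\,(2).
\end{step}

\begin{step}[\textbf{The boundary}]
Let $S\subset\wt T\times F$ be the support of the pullback of $\Delta_U$. For
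$z\in F_{\reg}$, consider the closed analytic set
$S_z:=\{t\in\wt T\mid(t,z)\in S\}$. Suppose that it contains a point $t$. By
Theorem~\ref{thm-curve}\,(2) and the compatibility of \eqref{eq-triv} with
pullback, $S_z$ contains the image of every lift $\wt C\to\wt T$ of a curve that
passes through $t$. Any two points of $T$ lie on an irreducible curve, so $S_z$
maps onto $T$. A proper analytic subset of $\wt T$ has image of measure zero, and
hence $S_z=\wt T$. Thus $S$ is the product of $\wt T$ with a divisor of $F$, which
proves (3).
\qedhere
\end{step}
\end{proof}

\section{Monodromy and quasi-\'etale covers}\label{sec-descent}

In this section, we present $X$ as a quotient of a product and deduce the main
theorems.

\subsection{Descent of the product structure}

We keep Setting~\ref{set-main} and the notation of Theorem~\ref{thm-alt}. Let
$\Pi$ be the group of all lifts to $\wt T$ of elements of $\Gamma$. It is an
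extension of $\Gamma$ by $\pi_1(T)$, so it is finitely generated, and it acts
properly discontinuously on $\wt T$.

By Lemma~\ref{lem-connection}, the action of $\Gamma$ on $h_*(mL)$ preserves the
connection. Hence $\Pi$ acts on the graded algebra $R$, and it acts on
$\wt T\times F$ diagonally through a homomorphism
$\rho\colon\Pi\to\Aut(F,\Delta_F)$. Put
\[
\Lambda:=\rho(\Pi),\qquad \wh T:=\wt T/\ker\rho.
\]
The group $\Lambda$ embeds in $\mathrm{PGL}(R_m)$ for $m\gg0$, so it is linear.
It acts properly discontinuously on the normal complex space $\wh T$, with
quotient $T/\Gamma$. The morphism $\sigma$ induces a $\Lambda$-invariant
holomorphic map $e\colon\wh T\times F\to X$. Each $e_t:=e(t,\cdot)\colon F\to X$
is a finite morphism. If $t$ lies over $T_0$, then $e_t$ is an isomorphism onto a
fiber of $\psi$.

\begin{theo}\label{thm-quotient}
There are a normal complex space $\wh Y$ with a properly discontinuous action of
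$\Lambda$ and an equivariant proper bimeromorphic map
$\beta\colon\wh T\to\wh Y$ such that $\wh Y/\Lambda$ is projective and $e$ induces
an isomorphism
\[
(\wh Y\times F)/\Lambda\simeq X.
\]
\end{theo}

\begin{proof}
The cycle $(\sigma,h)_*[U]$ is equidimensional over the manifold $T$. It therefore
defines a morphism $c\colon T\to\Chow(X)$ with $\Supp c(t)=\sigma(U_t)$; see
\cite[I.3.17, I.3.21]{Kol96}. For $t\in T_0$, we have $c(t)=[X_{\tau(t)}]$. Hence
$c$ is $\Gamma$-invariant and generically finite. Let
$\wh c\colon\wh T\to\Chow(X)$ be the induced map. We will take $\beta$ to be its
Stein factorization.

\setcounter{step}{0}
\begin{step}[\textbf{Curves contracted by $c$}]
For a curve $C\to T$, Theorem~\ref{thm-alt} gives
\[
(\sigma^*A)^{d+1}\cdot U_C=(d+1)\,(D\cdot C)\,(L|_F)^d.
\]
The left-hand side is non-negative. It vanishes exactly when the irreducible set
$\sigma(U_C)$ has dimension $d$, that is, when $c$ is constant on $C$. Thus $D$ is
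nef, and $D\cdot C=0$ if and only if $c$ contracts $C$.
\end{step}

\begin{step}[\textbf{Constancy of $e_t$ along the fibers of $\wh c$}]
Let $W\to T$ be a morphism from a projective manifold into a fiber of $c$. By
Step 1, the line bundle $D|_W$ is numerically flat. So, by
Lemma~\ref{lem-connection}, the natural map
\[
H^0(X,A)\otimes\OO_W\longrightarrow(h_*\sigma^*A)|_W=(h_*L\otimes D)|_W
\]
is parallel. On each connected component of $W\times_T\wt T$, it is therefore
given, up to a scalar, by a constant linear map $H^0(X,A)\to R_1$. This linear map
is the pullback of sections by $e_t$, and it determines $e_t$ because $A$ is very
ample. Hence $e_t$ is constant on each of these countably many components.

Now let $W$ run through resolutions of the irreducible components of a fiber of
$c$. We find that, for every $z\in F$, the continuous map $t\mapsto e_t(z)$ takes
only countably many values on a fiber of $\wh c$. Consequently, $e_t$ is constant
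on each connected component of that fiber.
\end{step}

\begin{step}[\textbf{The Stein factorization}]
Let $\Phi$ be a connected component of a fiber of $\wh c$, and let
$\Lambda_\Phi\subset\Lambda$ be its stabilizer. For $t\in\Phi$ and
$\gamma\in\Lambda_\Phi$, Step 2 gives
\[
e_t\circ\gamma=e_{\gamma t}\circ\gamma=e_t.
\]
Since $e_t$ is a finite morphism and $\Lambda\subset\Aut(F)$, the group
$\Lambda_\Phi$ is finite. The quotient $\Phi/\Lambda_\Phi$ is a connected
component of a fiber of $T/\Gamma\to\Chow(X)$, so $\Phi$ is compact.

Theorem~\ref{thm-cartan} now yields $\beta\colon\wh T\to\wh Y$. It is
bimeromorphic because $c$ is generically finite. The action of $\Lambda$ descends
to $\wh Y$, and it stays properly discontinuous because $\beta$ is proper. The
compact space $\wh Y/\Lambda$ is finite over $c(T)$, hence projective. By Step 2,
the map $e$ descends to a holomorphic map $\wh Y\times F\to X$, which we again
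denote by $e$.
\end{step}

\begin{step}[\textbf{Conclusion}]
The birational morphism $U/\Gamma\to X$ factors as
\[
U/\Gamma=(\wh T\times F)/\Lambda\longrightarrow(\wh Y\times F)/\Lambda
\overset{\bar e}{\longrightarrow}X,
\]
where the first map is surjective. So $\bar e$ is proper and bimeromorphic. As $X$
is normal, it remains to see that $\bar e$ has finite fibers.

Let $x\in X$, and let $C'\subset\sigma^{-1}(x)$ be an irreducible curve. Then
$(L+h^*D)\cdot C'=0$. Both $L$ and $D$ are nef, so $h^*D\cdot C'=0$, and $c\circ h$
contracts $C'$ by Step 1. Therefore $c(h(\sigma^{-1}(x)))$ is a finite set. It
follows that $\bar e^{-1}(x)$ lies over finitely many points of $\wh Y/\Lambda$.
It is finite over each of them, since the maps $e_t$ are finite.
\qedhere
\end{step}
\end{proof}

\subsection{Proof of the structure theorem}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
We first make an observation. Suppose that a normal projective variety $Y'$ has a
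dominant generically finite rational map to $Y$. Then a resolution of $Y'$ has
pseudo-effective canonical divisor, and so
\begin{equation}\label{eq-KY}
K_{Y'}\cdot C\geq0
\quad\text{for a general complete intersection curve }C\subset Y'_{\reg}.
\end{equation}

If $\dim Y=0$, there is nothing to prove. If $\dim Y=\dim X$, then \eqref{eq-KY}
applies to $X$. Together with the nefness of $-(K_X+\Delta)$ and (F3), it gives
$\Delta=0$ and $K_X\equiv0$, and we take $X'=Y'=X$. We may thus work in
Setting~\ref{set-main}.

By Theorem~\ref{thm-selberg}, there is a torsion-free subgroup
$\Lambda'\subset\Lambda$ of finite index. Define
\[
\psi'\colon X':=(\wh Y\times F)/\Lambda'\longrightarrow Y':=\wh Y/\Lambda'.
\]
By Theorem~\ref{thm-quotient}, there are finite surjective maps
$\nu\colon X'\to X$ and $Y'\to\wh Y/\Lambda$. So $X'$ and $Y'$ are normal
projective varieties. The variety $\wh Y/\Lambda$ is birational to $Y$, and $\nu$
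restricts to the maps $e_y$ on the fibers of $\psi'$. This gives the last
assertion of the theorem. Stabilizers of points of $\wh Y$ are finite, so
$\Lambda'$ acts freely on $\wh Y$. Hence $\psi'$ is the locally constant fibration
attached to the homomorphism $\pi_1(Y')\to\Lambda'\subset\Aut(F,\Delta_F)$.

\setcounter{step}{0}
\begin{step}[\textbf{The cover is quasi-\'etale}]
Let $\gamma\in\Lambda$ be non-trivial. By definition, it acts non-trivially on
$F$. If it fixes $y\in\wh Y$, then $e_y\circ\gamma=e_y$. Since $e_y$ is injective
for general $y$, the element $\gamma$ acts non-trivially on $\wh Y$ as well. Its
fixed locus $\wh Y^\gamma\times F^\gamma$ thus has codimension at least two. So
$\Lambda$ acts freely in codimension one on $\wh Y\times F$, and both $e$ and
$\nu$ are quasi-\'etale.
\end{step}

\begin{step}[\textbf{The boundary and the base}]
The map $\wt T\to\wh Y$ is a local isomorphism at a general point. Hence, by
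Theorem~\ref{thm-alt}\,(3), the horizontal part of $e^*\Delta$ is
$\wh Y\times\Delta_F$. We can therefore write
\[
\nu^*\Delta=\Delta^{\mathrm h}+\psi'^*\Sigma,\qquad
\Delta^{\mathrm h}:=(\wh Y\times\Delta_F)/\Lambda',
\]
where $\Sigma$ is an effective $\QQ$-divisor on $Y'$.

Let $C\subset Y'_{\reg}$ be a general complete intersection of arbitrary very
ample divisors, and put $Z:=\psi'^{-1}(C)$. By \eqref{eq-KY}, the number
$b:=(K_{Y'}+\Sigma)\cdot C$ is non-negative. For $t\in C$, formula \eqref{eq-bc}
over $Y'_{\reg}$ gives
\[
K_{Z/C}+\Delta^{\mathrm h}_C+bZ_t\equiv\nu^*(K_X+\Delta)|_Z.
\]
Theorem~\ref{thm-curve}\,(3) forces $b=0$. Thus $\Sigma=0$ and $K_{Y'}\cdot C=0$.
In particular, $\psi'$ is locally constant with respect to $(X',\nu^*\Delta)$.

The pair $(X',\nu^*\Delta)$ is klt because $\nu$ is quasi-\'etale. Take a small
open set $\Omega\subset Y'$ and a ball
$\mathbb B\subset F_{\reg}\setminus\Supp\Delta_F$. Then $\Omega\times\mathbb B$ is
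an open subset of $X'$ that does not meet the boundary. It follows that $K_{Y'}$
is $\QQ$-Cartier and that $Y'$ is klt. Finally, $K_{Y'}\equiv0$ by (F3).
\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Apply Theorem~\ref{thm-general} to the map given by Theorem~\ref{thm-mrc}. The
fiber $F$ is rationally connected. The base $Y'$ is not uniruled, since it is
generically finite over $Y$. Hence $\psi'$ is an MRC fibration of $X'$.
\end{proof}

\begin{rem}
An example from \cite{MW}, where the cover cannot be avoided, illustrates the
construction. Let $J$ be an abelian surface and let
$X=(J\times\PP^1)/\{\pm1\}$, where $-1$ acts on $\PP^1$ by $z\mapsto-z$. One can
take $T$ to be the blow-up of $J$ at the $2$-torsion points, and
$U=T\times\PP^1$. Over the exceptional curves, the map $e_t$ has degree two onto
its image. Here $\Lambda=\{\pm1\}$ and $\wh Y=J$, and the proof returns
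$X'=J\times\PP^1$.
\end{rem}

\end{document}
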